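\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{wthm}{Wehrung's Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\Xf}{X_{\mathrm{fin}}}
\newcommand{\res}{\mathbin{\restriction}}
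\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\chr}{char}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Countable von Neumann coordinatization]
{Countable von Neumann coordinatization\\ is $\bPi^0_6$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattices of principal right ideals of von~Neumann regular rings, and their isomorphic copies, are called \emph{coordinatizable}. F.~Wehrung proved that coordinatizability is not first-order, even for countable complemented modular lattices. We determine its exact complexity: the countable coordinatizable complemented modular lattices form a $\bPi^0_6$-complete set. The lower bound is attained among the elementary extensions of one coordinatizable lattice. The upper bound comes from a necessary and sufficient condition for coordinatizability, which assumes no frame. We also construct an elementary chain of countable $2$-distributive lattices that are alternately coordinatizable and non-coordinatizable. This solves two problems stated by Wehrung in 2004.
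\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The principal right ideals of a unital von~Neumann regular ring $R$ form a complemented modular lattice $\bL(R)$. A \emph{coordinatization} of a lattice $L$ is an isomorphism from $L$ onto some $\bL(R)$. J.~von~Neumann \cite{Neum} constructed one for every complemented modular lattice with a spanning frame of order at least four. B.~J\'onsson \cite{Jons60} showed that a large partial $3$-frame is enough in the Arguesian case, and he raised the problem of characterizing all coordinatizable lattices by axioms. For first-order axioms the answer is negative \cite[Theorem~8.7]{W06}.

\begin{wthm}
Some countable, non-coordinatizable, $2$-distributive complemented modular lattice with a spanning $M_3$ has a countable coordinatizable elementary extension.
\end{wthm}

The stronger negative results obtained so far all depend on uncountable lattices. No sentence of $\cL_{\infty,\infty}$ defines coordinatizability \cite[Theorem~9.4]{W06}. For lattices with a large $4$-frame but possibly no unit, F.~Wehrung characterized coordinatizability by Banaschewski traces \cite{W10}, found a non-coordinatizable example of cardinality $\aleph_1$ \cite{W11}, and proved from large cardinals that the coordinatizable ones form an anti-elementary class \cite{W21}.

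These results do not tell how complicated the countable case is. Let $\CL$ be the set of codes of countable coordinatizable complemented modular lattices (see Section~\ref{S:Borel}). It is analytic. Problem~1 of \cite{W06} asks whether it is Borel, and Problem~3 asks whether coordinatizability passes to countable elementary extensions. We know of no earlier solution of either problem. Our main result solves both.

\begin{thmA}
The set $\CL$ is $\bPi^0_6$-complete. Moreover, there is a countable coordinatizable lattice $K$ with the following property. For every $\bPi^0_6$ subset $\cP$ of $2^\omega$, there is a continuous map assigning to each $\xi\in2^\omega$ the code of a lattice $K_\xi$ such that $K$ embeds elementarily into $K_\xi$, and $K_\xi$ is coordinatizable iff $\xi\in\cP$.
\end{thmA}

By R.\,L. Vaught \cite{Vaught}, an isomorphism-invariant set of structures on $\omega$ is $\bPi^0_n$ iff it is defined by a $\Pi_n$ sentence of $\cL_{\omega_1,\omega}$. So, among countably infinite bounded lattices, coordinatizability is expressed by a $\Pi_6$ sentence of $\cL_{\omega_1,\omega}$. It is not expressed by any $\Sigma_6$ sentence, even in conjunction with a first-order theory.

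We also strengthen Wehrung's Theorem within its own class of lattices. That theorem is the step $L_1\prec L_2$ of the following one.

\begin{thmB}
There is an elementary chain $L_0\prec L_1\prec L_2\prec\cdots$ of countable $2$-distributive complemented modular lattices with a spanning $M_3$ such that $L_n$ is coordinatizable iff $n$ is even.
\end{thmB}

Here is the idea of Theorem~A. The part of a lattice that has dimension at least three determines its own coordinate ring (Section~\ref{S:Canon}). What remains is essentially a space of projective lines. On a closed subset of that space, the division rings of the lines are imposed by the higher-dimensional part. At the finite lines, they are imposed by counting. One has to interpolate continuously between these data. For countable lattices this is a local problem (Section~\ref{S:Bool}), and the Lang--Weil estimate reduces it to polynomials in one variable. The resulting criterion is Theorem~\ref{T:Crit}. The sixth level is reached because the polynomial $t^5-t-1$ has, modulo infinitely many primes, two irreducible factors of degrees $2$ and~$3$.

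``Countable'' includes finite, and ``almost all'' means all but finitely many. The letter $p$ denotes a prime, and powers have positive exponents. We write $M_n$ for the lattice of length two with $n$ atoms, arranged so that $M_3\subset M_4\subset\dots\subset M_\omega$, and $\two$ for the two-element lattice. Results and problems of \cite{W06} are numbered as in its arXiv version.

\section{Lattices}\label{S:Latt}

Our reference is \cite{Grat}. All lattices are bounded, and sublattices and homomorphisms respect the bounds. We write $a\oplus b$ for $a\vee b$ when $a\wedge b=0$, $L\res a$ for the interval $[0,a]$, and $\cen L$ for the center of $L$. The congruences of a complemented modular lattice $L$ permute, and they correspond to its neutral ideals. Hence, for neutral ideals $I$ and $H$,
\begin{equation}\label{Eq:Fiber}
I\cap H=\{0\}\quad\text{implies}\quad L\cong L/I\times_{L/(I\vee H)}L/H.
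\end{equation}

A subdirect product $A\subseteq\prod_{x\in X}A_x$ of sets or algebras over a Boolean space $X$ is a \emph{Boolean product}, if any two elements of $A$ agree on a clopen set, and $A$ is closed under patching along finite clopen partitions of $X$.

Let $\cM$ be the variety generated by the lattices of length two. Its members are $2$-distributive. By J\'onsson's Lemma \cite{Jons67}, its subdirectly irreducible members have length at most two. For a complemented modular lattice $L$, we denote by $I(L)$ the least neutral ideal $I$ such that $L/I\in\cM$.

For the rest of this section, $M$ is a countable complemented member of $\cM$. It is a subdirect product of its quotients $M/x$ by maximal neutral ideals $x$. We write $a(x)$ for the image of $a$ in $M/x$. Each $M/x$ is isomorphic either to $\two$ or to $M_{1+q}$ with $2\le q\le\omega$. In the second case we call $x$ a \emph{point} of $M$, and $q(x)=q$ its \emph{order}. Let $X$ be the set of all points. An element $c$ is central iff all its values are $0$ or $1$, and then we put $X[c]=\{x\in X\mid c(x)=1\}$.

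A \emph{diamond} with \emph{top} $u$ is a triple $d=(d_0,d_1,d_2)$ with $d_i\oplus d_j=u$ for all $i\ne j$. Let $\cU$ be the set of all tops of diamonds of $M$, including $0$. So $M$ has a \emph{spanning $M_3$} iff $1\in\cU$.

\begin{lemma}\label{L:Points}
The set $\cU$ is an ideal of $\cen M$. The sets $X[u]$, for $u\in\cU$, are the compact open sets of a zero-dimensional locally compact Hausdorff topology on $X$. For $u\in\cU$, the lattice $M\res u$ is a Boolean product of the $M/x$, for $x\in X[u]$.
\end{lemma}

\begin{proof}
Let $d$ be a diamond with top $u$. If $u(x)\ne0$, then the $d_i(x)$ generate a copy of $M_3$, so $x$ is a point and $u(x)=1$. Thus $u$ is central. Diamonds can be cut down by central elements, and diamonds with disjoint tops can be joined. So $\cU$ is an ideal.

Let $x\in X$, and choose $a,b,c$ whose values at $x$ are distinct atoms. Replace $b$ by a complement of $a\wedge b$ in $b$. Replace $c$ by $c\wedge(a\vee b)$, and then by a complement of $(a\wedge c)\vee(b\wedge c)$ in $c$. The values at $x$ are unchanged. By modularity, $(a\wedge(b\vee c),\,b\wedge(a\vee c),\,c)$ is a diamond. Hence the sets $X[u]$ cover $X$.

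Let again $d$ have top $u$. For $a\le u$, put
\[
a'=\bigl(d_0\wedge(a\vee d_1)\bigr)\vee\bigl(d_0\wedge(a\vee d_2)\bigr),
\qquad s(a)=a'\vee\bigl(d_1\wedge(a'\vee d_2)\bigr).
\]
Then $s(a)$ has value $0$ where $a$ has value $0$, and value $1$ elsewhere. Therefore a point $x\in X[u]$ is determined by the prime ideal $x\cap\cen(M\res u)$. Every prime ideal occurs, because together with $\neg u$ it generates a proper neutral ideal. This identifies $X$ with the Stone space of $\cU$. Elements $a,b\le u$ differ exactly on $X[s(c)]$, where $(a\wedge b)\oplus c=a\vee b$. Patching is done with central elements.
\end{proof}

In particular, $\{x\mid q(x)\ge n\}$ is open for each $n<\omega$. The points of a quotient $M/H$ are identified with the points of $M$ containing $H$. They form a closed subspace of~$X$.

\section{Regular rings}\label{S:Rings}

Rings and their homomorphisms are unital, and the zero ring is allowed. We use the following facts; see \cite[Chapters~1 and~2]{Good}, \cite[Theorem~4.3]{W99}, and \cite[Section~3]{W06}. An extension of a regular ideal by a regular ring is regular, and the center of a regular ring is regular. The functor $\bL$ preserves products, embeddings, surjections, and direct limits. The ideals $J$ of a regular ring $R$ correspond to the neutral ideals $\bL(J)=\{rR\mid r\in J\}$, with $\bL(R/J)\cong\bL(R)/\bL(J)$. The idempotents $e$ correspond to the complementary pairs $(eR,(1-e)R)$, and the central idempotents to the central elements. Kernels and images of homomorphisms between principal right ideals are principal.

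\begin{lemma}\label{L:Fiber}
Let $R$ be the fiber product of two surjective homomorphisms $S\to T$ and $E\to T$ of regular rings. Then $R$ is regular and $\bL(R)\cong\bL(S)\times_{\bL(T)}\bL(E)$.
\end{lemma}

\begin{proof}
The kernel of $R\to S$ is isomorphic to an ideal of $E$, so $R$ is regular. Apply \eqref{Eq:Fiber} to the kernels of the two projections.
\end{proof}

Let $\Lambda$ be the commutative ring with generators $p^*$, for all primes $p$, and relations $p^2p^*=p$ and $p(p^*)^2=p^*$. This is the universal commutative regular ring over $\ZZ$ of J.-P. Olivier \cite{Oliv}. The idempotents
\[
\gamma_p=1-pp^*
\]
are the ones used in \cite[Section~6]{W06}. They are pairwise orthogonal. Every regular ring is a $\Lambda$-algebra in exactly one way. A $\Lambda$-module $V$ is the direct sum of the kernel of $p$, on which $p^*$ vanishes, and of $pV$, on which $p^*$ inverts $p$. Hence \emph{additive maps between $\Lambda$-modules are $\Lambda$-linear}.

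\begin{lemma}\label{L:Comm}
Let $T$ be a commutative $\Lambda$-algebra generated by a Boolean algebra $B$ of idempotents that contains all $\gamma_p$. Then $T$ is regular and $\bL(T)\cong B$.
\end{lemma}

\begin{proof}
For a maximal ideal $\mathfrak m$ of $B$, the ring $T/\mathfrak mT$ is a nonzero quotient of $\Lambda$ in which each $\gamma_p$ is $0$ or $1$. So it is a prime field. Thus, for $t\in T$, there is $b\in B\setminus\mathfrak m$ such that $tb$ is zero or invertible in $bT$. By compactness of the Stone space of $B$, the ideal $tT$ is generated by an element of $B$.
\end{proof}

\begin{lemma}\label{L:Rcirc}
Let $R$ be regular and let $R^\circ$ be the $\Lambda$-subalgebra generated by its idempotents. Then $R^\circ$ is regular, and the map $\bL(R^\circ)\to\bL(R)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $e$ be idempotent and $f=1-e$. Each element of $eRf$ or $fRe$ is a difference of idempotents. So the ideal $eRf+fRe+eRfRe+fReRf$ of $R$ is contained in $R^\circ$. The sum $J$ of these ideals is regular, and the idempotents of $R$ are central modulo $J$. By Lemma~\ref{L:Comm}, $R^\circ/J$ is regular, hence so is $R^\circ$. The embedding $\bL(R^\circ)\to\bL(R)$ is onto because $R^\circ$ contains all idempotents.
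\end{proof}

The same computation shows that every ring $\Mat_2(C)$ is generated by its idempotents.

Call $A_1\in\bL(R)$ \emph{small}, if $R=A_0\oplus A_1\oplus A_2\oplus A_3$ for some right ideals with $A_1\cong A_2\cong A_3$. Let $J(R)$ be the sum of the images of all homomorphisms from small right ideals to $R$. This is the ideal generated by the small right ideals.

\begin{lemma}\label{L:J}
For every regular ring $R$, we have $I(\bL(R))=\bL(J(R))$.
\end{lemma}

\begin{proof}
Small right ideals vanish in each quotient of $R$ whose lattice has length at most two. This gives the inclusion from right to left.

As $J(R)$ is an intersection of prime ideals, it remains to prove that $\bL(R/P)$ has length at most two for every prime ideal $P\supseteq J(R)$. Otherwise there are orthogonal idempotents $e_1,e_2,e_3\in R\setminus P$. As $P$ is prime, there are $x\in e_2Re_1$ and $y\in e_3Re_2$ with $yx\notin P$. Let $A_1$ be a complement in $e_1R$ of $\{r\in e_1R\mid yxr=0\}$. Then $A_1$, $xA_1$, and $yxA_1=yxR$ are independent and isomorphic. So $yx\in J(R)$, a contradiction.
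\end{proof}

\section{The canonical ring of a lattice}\label{S:Canon}

Constructing the coordinate ring inside the endomorphism ring of a representation is the method of J\'onsson \cite{Jons60} and C.~Herrmann \cite{Herr}. We consider all representations at once, because this makes the ring simply definable from the lattice.

Let $L$ be a complemented modular lattice. A \emph{representation} of $L$ is a homomorphism $\rho$ from $L$ to the submodule lattice $\Sub V$ of a $\Lambda$-module $V$. Let $\Phi(L)$ be the free associative $\Lambda$-algebra on symbols $e_{a,b}$, where $a\oplus b=1$ in $L$. A representation $\rho$ yields a homomorphism $t\mapsto t^\rho$ from $\Phi(L)$ to $\End V$, which sends $e_{a,b}$ to the projection onto $\rho(a)$ along $\rho(b)$.

\begin{definition}
Let $N(L)$ be the set of all $t\in\Phi(L)$ such that $t^\rho$ vanishes on $\rho(c)$, for every representation $\rho$ and every $c\in I(L)$. The \emph{canonical ring} of $L$ is $E(L)=\Phi(L)/N(L)$.
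\end{definition}

The set $N(L)$ is a two-sided ideal. Indeed, $e_{a,b}^\rho$ maps $\rho(c)$ onto $\rho(a\wedge(b\vee c))$, and $c\in I(L)$ implies $a\wedge(b\vee c)\in I(L)$.

If $L=\bL(R)$, we also have a homomorphism $t\mapsto t^R$ from $\Phi(L)$ onto $R^\circ$, which sends $e_{gR,(1-g)R}$ to the idempotent $g$. The next lemma is a variant, for representations, of the uniqueness theorems of von~Neumann and J\'onsson \cite[Theorem~9.4]{Jons60}. Its proof uses their calculus of graphs.

\begin{lemma}\label{L:Rigid}
Let $L=\bL(R)$ and $t\in\Phi(L)$. Then $t\in N(L)$ iff $t^RJ(R)=0$.
\end{lemma}

\begin{proof}
For the direct implication, use Lemma~\ref{L:J} and the inclusion of $L$ into $\Sub R$. For the converse, fix a representation $\rho\colon L\to\Sub V$.

Given $f\colon A\to B$ with $A\cap B=0$, put $\Gamma f=\{a-f(a)\mid a\in A\}$. In any module, these graphs are exactly the complements of $B$ in $A\oplus B$. So, for $A,B\in L$, there is a unique $\hat f\colon\rho A\to\rho B$ with $\rho(\Gamma f)=\Gamma\hat f$. Let $A,B,C$ be independent, let $A'\subseteq A$, and let $f\colon A\to B$, $g\colon A\to C$, $h\colon C\to B$. In any module,
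\begin{gather*}
fA=(A+\Gamma f)\cap B,\qquad (1-f)A'=(A'+B)\cap\Gamma f,\\
\Gamma(hg)=(\Gamma g+\Gamma h)\cap(A+B),\qquad
\Gamma(f+g)=(\Gamma f+C)\cap(\Gamma g+B),\\
\Gamma(f+hg)=\bigl(\Gamma(f+g)+\Gamma h\bigr)\cap(A+B).
\end{gather*}
Using these formulas both in $R$ and in $V$, we get, for members of $L$,
\begin{gather}
\im\hat f=\rho(fA),\qquad(1-\hat f)\rho A'=\rho((1-f)A'),\label{Eq:Im}\\
\widehat{hg}=\hat h\hat g,\qquad\widehat{f+g}=\hat f+\hat g,\qquad
\widehat{f+hg}=\hat f+\widehat{hg}.\label{Eq:Hat}
\end{gather}

Let $R=A_0\oplus A_1\oplus A_2\oplus A_3$ witness that $A_1$ is small. Choose isomorphisms $\theta_{ji}\colon A_i\to A_j$, for $1\le i,j\le3$, with $\theta_{kj}\theta_{ji}=\theta_{ki}$, and let $\hat\theta_{ii}$ be the identity. By \eqref{Eq:Hat} and $\Gamma\theta_{ij}=\Gamma\theta_{ji}$, the $\hat\theta_{ji}$ satisfy the same relations. For $x\colon A_1\to A_j$, where $0\le j\le3$, choose $i\in\{1,2,3\}\setminus\{j\}$ and put
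\[
\tilde x=\widehat{x\theta_{1i}}\,\hat\theta_{i1}\colon\rho A_1\to\rho A_j.
\]
By the first equation of \eqref{Eq:Hat}, this does not depend on $i$. By the third, with $C=A_k$ for some $k\in\{1,2,3\}\setminus\{i,j\}$, it is additive in $x$. For $x\colon A_1\to R$ with components $x_j\colon A_1\to A_j$, put $\tilde x=\sum_j\tilde x_j$. The map $x\mapsto\tilde x$ is additive, hence $\Lambda$-linear.

We claim that $\im\tilde x=\rho(xA_1)$ if either $x_1=0$ or $\ker x_1\subseteq\ker x$. In the first case $\tilde x=\hat x$ by \eqref{Eq:Hat}, and \eqref{Eq:Im} applies. In the second case $x=(1-h)x_1$ for some $h\colon A_1\to A_0\oplus A_2\oplus A_3$, because $x_1A_1$ is a direct summand of $A_1$. For $j\ne1$, computing with $i\in\{2,3\}\setminus\{j\}$ gives $\widetilde{h_jx_1}=\hat h_j\tilde x_1$. So $\tilde x=(1-\hat h)\tilde x_1$, and the claim follows from \eqref{Eq:Im}.

For an arbitrary $x$, let $\pi$ be a projection of $A_1$ onto $\ker x_1$. The claim applies to $x'=x\pi$ and to $x''=x(1-\pi)$. Therefore
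\begin{equation}\label{Eq:Tilde}
\im\tilde x\subseteq\im\widetilde{x'}+\im\widetilde{x''}=\rho(xA_1).
\end{equation}
For an idempotent $g\in R$, we have $\tilde x=\widetilde{gx}+\widetilde{(1-g)x}$. By \eqref{Eq:Tilde}, the summands take their values in $\rho(gR)$ and $\rho((1-g)R)$. Hence the equation $t^\rho\tilde x=\widetilde{t^Rx}$ holds for all $x$ when $t$ is a generator of $\Phi(L)$, and so it holds for all $t$.

Now let $t^RJ(R)=0$. Then $t^\rho\tilde x=0$ for all $x$, so $t^\rho$ vanishes on each $\rho(xA_1)$ by \eqref{Eq:Tilde}. By Lemma~\ref{L:J}, each element of $I(L)$ is contained in a finite sum of right ideals $xA_1$ with $A_1$ small.
\end{proof}

\begin{proposition}\label{P:Canon}
Every coordinatizable lattice $L$ satisfies the following condition, where $E=E(L)$.
\begin{itemize}
\item[(C0)] The ring $E$ is regular, and $a\mapsto e_{a,b}E$ is a well-defined surjective homomorphism $\varphi\colon L\to\bL(E)$ whose kernel meets $I(L)$ trivially.
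\end{itemize}
More precisely, if $L=\bL(R)$ with $R=R^\circ$, then $E$ is the quotient of $R$ by the left annihilator of $J(R)$, and the quotient map induces $\varphi$.
\end{proposition}

\begin{proof}
Apply Lemmas~\ref{L:Rcirc}, \ref{L:J}, and~\ref{L:Rigid}. An ideal of a regular ring meets its left annihilator trivially.
\end{proof}

\section{Boolean products of division rings}\label{S:Bool}

Let $M$ be a countable complemented member of $\cM$ and let $d$ be a diamond with top $u$. Denote by $A$ the set of complements of $d_2$ in $M\res u$. For $x\in X[u]$, denote by $A_x$ the set of atoms of $M/x$ other than $d_2(x)$. Then $A$ is a Boolean product of the sets $A_x$, and $|A_x|=q(x)$.

A \emph{division structure} on $A$ consists of division ring structures on the $A_x$, with zero $d_0(x)$ and unit $d_1(x)$, for which $A$ is a subring of $\prod_xA_x$. Patching local inverses shows that this subring is regular. For a regular ring $C$, we identify $\bL(\Mat_2(C))$ with the lattice of finitely generated submodules of $C^2$. The following lemma is a form of the sheaf representation of R.\,S. Pierce \cite{Pierce}.

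\begin{lemma}\label{L:Dict}
Every division structure on $A$ yields a coordinatization of $M\res u$ by $\Mat_2(A)$ that sends $d_2$ to $(0,1)A$ and each $a\in A$ to $(1,a)A$. Up to isomorphism, every coordinatization of $M\res u$ is obtained in this way.
\end{lemma}

\begin{proof}
Given a division structure, identify each $M/x$ with $\Sub(A_x^2)$ by the stated rule. Both $M\res u$ and $\bL(\Mat_2(A))$ embed into $\prod_x\Sub(A_x^2)$. In both cases, the image consists of the functions that agree, on each piece of some finite clopen partition, with the bottom, the top, $d_2$, or an element of $A$.

Conversely, the diamond $d$ presents any coordinatizing ring as $\Mat_2(C)$, with $d_0=(1,0)C$, $d_1=(1,1)C$, and $d_2=(0,1)C$. The map $c\mapsto(1,c)C$ is a bijection from $C$ onto $A$. A point $x$ corresponds to a quotient $D$ of $C$ such that $\bL(\Mat_2(D))$ has length two. So $D$ is a division ring, and our bijection induces one from $D$ onto~$A_x$.
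\end{proof}

Thus a coordinatization of $M$ by a ring $S$ attaches to each point $x$ a division ring $D_x$ with $q(x)$ elements, its \emph{stalk}. The quotient of $S$ corresponding to $x$ is $\Mat_2(D_x)$. If $e$ is an idempotent with $eS=d_0$, then $eSe$ is a Boolean product of the $D_x$, for $x\in X[u]$.

A \emph{system} is a finite set of equations and inequations in the language of rings. As solutions lift to Boolean products,
\begin{equation}\label{Eq:Open}
\{x\in X\mid\sigma\text{ is solvable in }D_x\}\text{ is open, for every system }\sigma.
\end{equation}
We now prove a converse, in the spirit of E.~Michael's zero-dimensional selection theorem \cite{Mich}. The countability of $M$ is essential here.

\begin{proposition}\label{P:Ext}
Suppose that $M$ has a spanning $M_3$. Let $\pi\colon M\to\bL(\ol S)$ be a surjective homomorphism, where $\ol S$ is regular. Let $Y\subseteq X$ be the set of points of $\bL(\ol S)$, with stalks $D_y$. For each $x\in X$, let $\cK_x$ be a nonempty class of division rings with $q(x)$ elements. Assume that
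\begin{enumerate}
\item $\cK_y=\{D_y\}$ for all $y\in Y$;
\item for each system $\sigma$, the set of all $x$ such that $\sigma$ is solvable in some member of $\cK_x$ is open.
\end{enumerate}
Then $M$ has a coordinatization by a ring $S=\Mat_2(A)$ such that $\pi$ is induced by a surjective homomorphism $S\to\ol S$. Furthermore, every system solvable in the stalk of $S$ at $x$ is solvable in some member of $\cK_x$.
\end{proposition}

\begin{proof}
Fix a diamond $d$ with top $1$ and define $A$ as above. The map $\pi$ amounts to restriction to $Y$. By patching, the complements of $\pi(d_2)$ are the restrictions of the elements of $A$. So Lemma~\ref{L:Dict} gives a division structure on $A\res Y$, with $\ol S=\Mat_2(A\res Y)$ and $A_y=D_y$. We must extend it to $A$.

Let $\Delta$ be a finite set of formal ring equations between elements of $A$. Say that $\Delta$ is \emph{realized at} $x$, if its equations become true under the substitution $a\mapsto j(a(x))$, for some bijection $j$ from $A_x$ onto a member of $\cK_x$. We require that $j$ send $d_0(x),d_1(x)$ to $0,1$, and that $j$ be the identity if $x\in Y$. Call $\Delta$ \emph{admissible}, if it is realized at every point. The empty set is admissible.

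Let $\Delta$ be admissible, let $a,b\in A$, and let $\tau(z)$ be one of the equations $z=a-b$, $z=ab$, $aza=a$. We claim that $\Delta\cup\{\tau(c)\}$ is admissible for some $c\in A$.

For each $x$, there is $c_x\in A$ such that $\Delta\cup\{\tau(c_x)\}$ is realized at $x$. If $x\in Y$, we choose $c_x$ so that $\tau(c_x)$ holds in the regular ring $A\res Y$. Consider the finitely many elements of $A$ involved, together with $d_0$ and $d_1$. Let $\sigma$ consist of $\Delta\cup\{\tau(c_x)\}$, of the equations $d_0=0$ and $d_1=1$, and of all equalities and inequalities that hold between these elements at $x$. For $x'$ near $x$, the same equalities and inequalities hold at $x'$, and $\sigma$ is solvable in a member of $\cK_{x'}$. A solution is an injection from a finite subset of $A_{x'}$ into that member, and it extends to a bijection. This realizes $\Delta\cup\{\tau(c_x)\}$ at $x'$ if $x'\notin Y$. As $Y$ is closed, points $x'\in Y$ need to be considered only if $x\in Y$, and then the identity works. By compactness, we obtain $c$ by patching finitely many $c_x$. This proves the claim.

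As $A$ is countable, there is an increasing sequence of admissible sets whose union contains an instance of each $\tau$. Use these equations to define subtraction and multiplication on each $A_x$. Any finitely many of them are made true by one bijection onto a member of $\cK_x$. So the operations are well defined, and each system solvable in $A_x$ is solvable in a member of $\cK_x$. In particular, $A_x$ is a ring without zero divisors. It is regular, so it is a division ring. We have obtained a division structure on $A$ extending the given one, and Lemma~\ref{L:Dict} concludes the proof.
\end{proof}

To verify assumption (ii), we shall use a standard argument from the theory of finite fields, as in J.~Ax \cite{Ax}. The \emph{algebraic part} of a field is the subfield of all elements algebraic over the prime field.

\begin{lemma}\label{L:LW}
Let $D$ be a field generated by a solution of a system $\sigma$. Its algebraic part $k$ has finite degree over the prime field, and there is an integer $m$ such that:
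\begin{enumerate}
\item if $k=\FF_r$, then $\sigma$ is solvable in $\FF_q$ for each power $q\ge m$ of $r$;
\item if $k\cong\QQ[t]/(f)$ with $f\in\ZZ[t]$ monic, then $\sigma$ is solvable in each finite field of characteristic at least $m$ in which $f$ has a root.
\end{enumerate}
\end{lemma}

\begin{proof}
After adding unknowns for inverses, $\sigma$ consists of equations. The field $D$ is finitely generated, hence so is $k$. As $k$ is perfect and algebraically closed in $D$, the locus of the solution over $k$ is an absolutely irreducible affine variety. All its points solve $\sigma$. By the Lang--Weil estimate \cite{LW}, an absolutely irreducible variety over $\FF_q$ has a rational point once $q$ exceeds a bound depending only on the number of variables and on the degrees of its equations. This gives (i). By the Bertini--Noether theorem \cite{FJ}, in case (ii) the variety remains absolutely irreducible modulo almost all maximal ideals of $\ZZ[t]/(f)$. A root of $f$ in a finite field makes that field an extension of one of the residue fields. So (ii) follows from the same estimate.
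\end{proof}

\section{Coordinatization of countable lattices}\label{S:Crit}

Let $L$ be a countable complemented modular lattice. We apply the notation of Section~\ref{S:Latt} to $M=L/I(L)$. Let $\Xf$ be the set of points of finite order, let $Z$ be its closure, and let $X^{(p)}$ be the set of points whose order is a power of $p$.

For a power $r$ of $p$, let $V_r$ be the set of points having a neighborhood in which the order of every point of $X^{(p)}$ is a power of $r$. This set is open, and it contains every point outside the closure of $X^{(p)}$. Moreover, $V_p=X$, and $V_{r'}\subseteq V_r$ if $r'$ is a power of $r$. For a monic nonconstant $f\in\ZZ[t]$, we put
\[
O_f=\text{the interior of }\ \bigcap_p\ \bigcup\{V_r\mid r\text{ is a power of }p\text{ and }f\text{ has a root in }\FF_r\}.
\]

If $L$ satisfies (C0), let $\ol E$ be the quotient of $E(L)$ by the ideal generated by all $e_{a,b}$ with $a\in I(L)$. Then $\varphi$ induces a surjective homomorphism $\pi\colon M\to\bL(\ol E)$. Let $Y\subseteq X$ be the closed set of points of $\bL(\ol E)$, and let $D_y$ be the stalk of $\ol E$ at $y\in Y$. All these objects are determined by $L$.

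\begin{theorem}\label{T:Crit}
A countable complemented modular lattice is coordinatizable iff it satisfies \textup{(C0)} and the following conditions.
\begin{itemize}
\item[(C1)] For each $x\in\Xf$, the order $q(x)$ is a prime power, and all finite orders in some neighborhood of $x$ are powers of $q(x)$.
\item[(C2)] For each $p$, there is $c_p\in\cen M$ with $\pi(c_p)=\gamma_p\ol E$ and $X[c_p]\cap\Xf=X^{(p)}$.
\item[(C3)] For each $y\in Y\cap Z$, the division ring $D_y$ is commutative.
\item[(C4)] If $y\in Y$ and a monic $f\in\ZZ[t]$ has a root in $D_y$, then $y\in O_f$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $L=\bL(R)$, with $R=R^\circ$. By Proposition~\ref{P:Canon}, (C0) holds and $\ol E$ is a quotient of the ring $S=R/J(R)$, which coordinatizes $M$. So the stalks $D_x$ of $S$ agree on $Y$ with those of $\ol E$. We use \eqref{Eq:Open}. A finite subfield of a stalk embeds into all nearby stalks. As finite division rings are fields, this gives (C1). For (C2), take $c_p=\gamma_pS$. The noncommutative stalks occupy an open set disjoint from $\Xf$, which gives (C3).

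For (C4), let $x$ belong to the open set on which $f$ has a root in the stalk, and let $p$ be a prime. If $\chr D_x=p$, then a root generates a finite field $\FF_r$, and $x\in V_r$. Otherwise $x$ is not in the closure of $X^{(p)}$, so $x\in V_r$ for every power $r$ of $p$. Hence that open set is contained in $O_f$.

Conversely, assume (C0)--(C4). Replacing $c_p$ by $c_p\wedge\neg\bigvee_{p'<p}c_{p'}$ preserves (C2), so we may suppose that the $c_p$ are pairwise disjoint. Choose pairwise disjoint elements $u_n$, for $n<\omega$, that generate the ideal $\cU$.

\smallskip\emph{Step 1. The classes $\cK_x$.}
For $x\in Z$, put $\chi(x)=p$ if $c_p(x)=1$, and $\chi(x)=0$ if there is no such $p$. Say that a field $D$ \emph{fits} $x$, if $\chr D=\chi(x)$ and
\begin{itemize}
\item in case $\chi(x)>0$, we have $x\in V_r$ for every finite subfield $\FF_r$ of $D$;
\item in case $\chi(x)=0$, we have $x\in O_f$ for every monic $f\in\ZZ[t]$ with a root in $D$.
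\end{itemize}
By (C1) and (C2), $\FF_{q(x)}$ fits $x$ for $x\in\Xf$. The rational function field over the prime field of characteristic $\chi(x)$ always fits $x$.

Furthermore, $D_y$ fits $y$ for all $y\in Y\cap Z$. Indeed, it is a field of characteristic $\chi(y)$ by (C2) and (C3). In characteristic zero, apply (C4). If $\FF_r\subseteq D_y$, apply (C4) to a monic lifting of the minimal polynomial of a generator of $\FF_r$. This gives $y\in V_{r'}\subseteq V_r$ for some power $r'$ of $r$.

For $x\in X[u_n]$, consider the following condition on a division ring $D$:
\begin{equation}\label{Eq:Char}
\chr D=p\iff c_p(x)=1,\qquad\text{for all primes }p\le n.
\end{equation}
If $x\in Y$, put $\cK_x=\{D_x\}$. If $x\in Z\setminus Y$, let $\cK_x$ consist of all fields with $q(x)$ elements that fit $x$. If $x\notin Y\cup Z$, let $\cK_x$ consist of all countably infinite division rings satisfying \eqref{Eq:Char}. In all cases $\cK_x$ is nonempty and its members satisfy \eqref{Eq:Char}.

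\smallskip\emph{Step 2. Openness.}
Let a system $\sigma$ be solvable in $D\in\cK_x$. We prove that it is solvable in a member of $\cK_{x'}$ for all $x'$ near $x$. For $x'\notin Y\cup Z$, use $D$ if it is infinite and $D(t)$ otherwise. For $x'\in Y$, we may assume that $x\in Y$, and \eqref{Eq:Open} applies.

There remain the points $x'\in Z\setminus Y$. For these we may assume that $x\in Z$, so $D$ is a field that fits $x$. Let $D'$ be the subfield generated by a solution, and let $k$ and $m$ be given by Lemma~\ref{L:LW}.

Suppose that $\chi(x)=p$ and $k=\FF_r$. Take $x'\in V_r\cap X[c_p]$. If $q(x')=\omega$, then $D'(t)\in\cK_{x'}$. Otherwise $q(x')$ is a power of $r$. If $D$ is finite, then $D'=\FF_r$ embeds into $\FF_{q(x')}$. If $D$ is infinite, then $q(x')\ge m$ for $x'$ near $x$, and Lemma~\ref{L:LW}(i) applies.

Suppose that $\chi(x)=0$ and $k\cong\QQ[t]/(f)$, with $f\in\ZZ[t]$ monic. Take $x'\in O_f$ such that $c_p(x')=0$ for all $p<m$. There are two cases.

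If $\chi(x')=p$, then $p\ge m$, and $x'\in V_r$ for a power $r$ of $p$ such that $f$ has a root in $\FF_r$. By Lemma~\ref{L:LW}(ii), $\sigma$ is solvable in all finite extensions of $\FF_r$. This suffices if $q(x')$ is finite. Otherwise, form a nonprincipal ultraproduct of the fields $\FF_{r^\ell}$, with $\ell$ prime. Its algebraic part is $\FF_r$. So any countably infinite subfield containing a solution of $\sigma$ belongs to $\cK_{x'}$.

If $\chi(x')=0$, then $q(x')=\omega$, and we check that $D'$ fits $x'$. Let a monic $g\in\ZZ[t]$ have a root in $D'$, hence in $k$. For almost all $p$, each field of characteristic $p$ containing a root of $f$ contains a root of $g$. Remove from $O_f$ the clopen sets $X[c_p]$ for the finitely many other primes. What remains is an open neighborhood of $x'$ contained in $O_g$.

\smallskip\emph{Step 3. Coordinatization of $M$.}
Put $\ol E_n=\pi(u_n)$, a direct factor of $\ol E$. By Proposition~\ref{P:Ext}, there are $2\times2$ matrix rings $S_n$ coordinatizing $M\res u_n$, with surjective homomorphisms $S_n\to\ol E_n$ inducing $\pi$. Their stalks satisfy \eqref{Eq:Char}, because $p=0$ and $p\ne0$ are systems. Hence
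\begin{equation}\label{Eq:cp}
\gamma_pS_n\text{ corresponds to }c_p\wedge u_n,\qquad\text{for all }n\ge p.
\end{equation}

Let $U$ be the ideal of $M$ generated by the $u_n$. It is neutral and contained in no point, so $B=M/U$ is Boolean. Write $[a]$ for the class of $a$ in $B$. Let $T$ be the commutative $\Lambda$-algebra generated by $B$, as a Boolean algebra of idempotents, subject to the relations $\gamma_p=[c_p]$. As the $c_p$ are disjoint, each homomorphism $B\to\two$ extends to a homomorphism from $T$ to a prime field. So $B$ embeds into $T$, and $T$ coordinatizes $B$ by Lemma~\ref{L:Comm}.

We obtain an embedding $\psi\colon M\to\bL(T\times\prod_nS_n)$. For $a\oplus b=1$ in $M$, let $\eps_{a,b}$ be the idempotent corresponding to $(\psi(a),\psi(b))$. Let $S$ be the $\Lambda$-subalgebra generated by the $\eps_{a,b}$. It contains $S'=\bigoplus_nS_n$, since each $S_n$ is generated by its idempotents.

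Complements in $B$ are unique, so the class of $\eps_{a,b}$ modulo $S'$ depends only on $[a]$. Two disjoint elements of $B$ lift to $a,a'\in M$ with $a\oplus a'\oplus b=1$ for some $b$. Hence the resulting map $B\to S/S'$ sends disjoint joins to orthogonal sums, and so it is a Boolean homomorphism. By \eqref{Eq:cp}, it sends $[c_p]$ to $\gamma_p$. Thus it extends to a surjective homomorphism $T\to S/S'$, which is a section of the projection $S/S'\to T$. Therefore $S/S'\cong T$, and $S$ is regular.

Now $\psi$ factors through an embedding $M\to\bL(S)$. Each element of $\bL(S)$ agrees with the image of some $a\in M$ modulo $S'$, thus outside finitely many factors $S_n$. We can correct $a$ below the corresponding $u_n$. Hence $M\cong\bL(S)$.

\smallskip\emph{Step 4. Coordinatization of $L$.}
Put $\ol T=\ol E/\bigoplus_n\ol E_n$. Its lattice is a quotient of $B$, so its idempotents are central. By (C2), $\pi$ induces a homomorphism $T\to\ol T$. The ring $\ol E$ embeds into $\ol T\times\prod_n\ol E_n$. The product map
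\[
T\times\prod_nS_n\longrightarrow\ol T\times\prod_n\ol E_n
\]
sends $\eps_{a,b}$ to the idempotent of $\ol E$ corresponding to $(\pi(a),\pi(b))$. These idempotents generate $\ol E$ over $\Lambda$. So we get a surjective homomorphism $S\to\ol E$ inducing $\pi$. By Lemma~\ref{L:Fiber}, and by \eqref{Eq:Fiber} applied to $I(L)$ and the kernel of $\varphi$, the ring $S\times_{\ol E}E(L)$ coordinatizes $L$.
\end{proof}

If $L\in\cM$, then $E(L)=0$ and $Y=\varnothing$, so only (C1) and (C2) need to be checked. With a spanning $M_\omega$ they hold trivially. Coordinatizability of countable $2$-distributive complemented modular lattices with a spanning $M_\omega$ is announced, without proof, at the end of \cite[Section~8]{W06}.

\section{Countable coordinatizability is Borel}\label{S:Borel}

As in \cite[Section~11]{W06}, the \emph{code} of a lattice on an initial segment of $\omega$ consists of its ordering and the graphs of its two operations. The codes of complemented modular lattices form a Borel subset of $2^{\omega^2}\times2^{\omega^3}\times2^{\omega^3}$, of class at most $\bSi^0_3$. The set $\CL$ consists of the codes of the coordinatizable ones.

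\begin{theorem}\label{T:Upper}
The set $\CL$ is $\bPi^0_6$.
\end{theorem}

\begin{proof}
We work within the codes of complemented modular lattices $L$. Those with a prescribed zero and unit form a relatively closed set, and countably many such sets cover the space. So it suffices to work within one of them. Quantifiers over elements of $L$, elements of $\Phi(L)$, integers, and polynomials are countable unions and intersections. Elements of quotients are named by representatives.

\smallskip\emph{The lattice $M$.}
The congruence associated with $I(L)$ is generated by the instances of the identities of $\cM$. So the condition $a\in I(L)$ is open, and so is equality in $M$. Hence being a diamond of $M$ and belonging to $\cU$ are open, and belonging to $\cen M$ is $\bPi^0_2$.

\smallskip\emph{The rings $E(L)$ and $\ol E$.}
The representations of $L$ are the models of a first-order theory, in the language of $\Lambda$-modules with one predicate for each element of $L$. Each axiom depends on finitely many entries of the code. For fixed $t$ and $c$, the vanishing of $t^\rho$ on $\rho(c)$ is a first-order sentence. By the Compactness Theorem, its validity for all $\rho$ is an open condition on the code. Therefore equality in $E(L)$ is $\bPi^0_2$, and equality in $\ol E$ is $\bSi^0_3$.

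Condition (C0) is a conjunction of $\forall\exists$ statements about equalities in $L$, $M$, and $E(L)$. So it is $\bPi^0_4$. Under (C0), the relations $\pi(a)=\pi(b)$ and $\pi(c)=\gamma_p\ol E$ are $\bSi^0_3$. Let $d$ be a diamond with top $u$, and let $e$ be an idempotent generating $\pi(d_0)$. A finite set of equations is solvable in all $D_y$, for $y\in Y\cap X[u]$, iff it is solvable in their Boolean product $e\ol Ee$. We then call it \emph{solvable over} $u$. This is a $\bSi^0_3$ condition.

\smallskip\emph{Finite orders.}
For $c\in\cen M$, let $Q(c)$ be the set of finite orders of points of $X[c]$. For $2\le q<\omega$, we have $q\in Q(c)$ iff there are $w\le c$ and $a_0,\dots,a_q$ in $M$ such that $a_i\oplus a_j=w$ for all $i\ne j$, while no $a$ satisfies $a\oplus a_i=w$ for all $i$. Indeed, the atoms at a point of order $q$ lift to such a family over a neighborhood. Conversely, given such a family, $w\in\cU$ and all orders in $X[w]$ are at least $q$. If they all exceeded $q$, patching would produce $a$. So $q\in Q(c)$ is a $\bSi^0_2$ condition, and the inclusion of $Q(c)$ in any fixed set is $\bPi^0_2$.

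\smallskip\emph{The remaining conditions.}
If $Q(u)$ has no element below $q$, where $u\in\cU$, then the points of order $q$ in $X[u]$ form a compact set. Every point of order $q$ lies in such an $X[u]$. So (C1) says that $Q(1)$ consists of prime powers, and that each such $u$ is a join $v\vee w$ in $\cU$, where $Q(v)$ consists of powers of $q$ and $q\notin Q(w)$. This is $\bPi^0_4$.

Condition (C2) says that for each $p$ there is a central $c$ with $\pi(c)=\gamma_p\ol E$, such that $Q(c)$ consists of powers of $p$ and $Q(\neg c)$ contains none. This is $\bPi^0_4$.

For $u,v\in\cU$, the equation $\pi(u)=\pi(v)$ means that $X[u]$ and $X[v]$ have the same (compact) intersection with $Y$. So (C3) says: whenever $(st-ts)z=1$ is solvable over $u$, there is $v\in\cU$ with $\pi(v)=\pi(u)$ and $Q(v)=\varnothing$. This is $\bPi^0_4$.

Likewise, (C4) says: whenever $f(t)=0$ is solvable over $u$, there is $v\in\cU$ with $\pi(v)=\pi(u)$ and $X[v]\subseteq O_f$. By compactness, the last inclusion is equivalent to the following statement. For each $p$, there are $v_1,\dots,v_l\in\cU$ with join $v$ and powers $r_1,\dots,r_l$ of $p$, such that $f$ has a root in each $\FF_{r_i}$ and each power of $p$ in $Q(v_i)$ is a power of $r_i$. This statement is $\bPi^0_4$, so (C4) is $\bPi^0_6$. Now apply Theorem~\ref{T:Crit}.
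\end{proof}

\section{Lattices of almost constant sequences}\label{S:Seq}

Our examples iterate a construction from \cite{W06}. Let $B$ and $A_n$, for $n$ in a countably infinite index set, be nontrivial lattices. Suppose that a sublattice $B_n$ of $B$ is identified with a sublattice of $A_n$, and that each element of $B$ lies in almost all $B_n$. We put
\[
[A_n;B]=\Bigl\{a\in\prod_nA_n\Bigm|\text{for some }b\in B,\ a_n=b\text{ for almost all }n\Bigr\},
\]
and we write $b=a(\infty)$. Unless otherwise specified, $B_n=A_n\cap B$. This construction preserves countable complemented modular lattices.

Suppose that $B=M_{1+q}$, that the $A_n$ are countable complemented members of $\cM$, and that all $B_n$ contain $M_3$. Then the space of points of $[A_n;B]$ is the one-point compactification of the disjoint union of the spaces of the $A_n$, as one sees from its center. The new point has order $q$.

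\begin{lemma}\label{L:Sum}
Let the $R_n$ be nonzero regular rings. If all $R_n$ are $\FF_p$-algebras for one prime $p$, or if each prime is invertible in almost all $R_n$, then $[\bL(R_n);\two]$ is coordinatized by a subring of $\prod_nR_n$.
\end{lemma}

\begin{proof}
Take the sequences that are almost everywhere equal to one element of $\FF_p$, respectively of $\QQ$. Such a sequence is almost everywhere zero or almost everywhere invertible, and the conclusion follows.
\end{proof}

We write $\equiv_m$ for equivalence up to quantifier rank $m$, in the language $(\le,0,1)$ with finitely many further constants if they are indicated. This relation has finitely many classes, and it is characterized by the Ehrenfeucht--Fra\"{\i}ss\'e game of length $m$. Like $\prec$, it is preserved by direct products \cite{FV}.

\begin{lemma}\label{L:Games}\hfill
\begin{enumerate}
\item If $A_n\prec A'_n$ for all $n$, then $[A_n;B]\prec[A'_n;B]$, the $B_n$ being the same on both sides.
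\item Let $B$ be a finite sublattice of all $A_n$ and $A'_n$. If $(A_n,B)\equiv_m(A'_n,B)$ for all $n$, then $([A_n;B],B)\equiv_m([A'_n;B],B)$. Here the elements of $B$ are constants.
\item Let $B$ be a finite sublattice of $G$ and of all $A_n$. Suppose that for each $m$, we have $(A_n,B)\equiv_m(G,B)$ for infinitely many $n$. Then $a\mapsto(a,a(\infty))$ is an elementary embedding of $[A_n;B]$ into $[A_n;B]\times G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that tuples $\vec a$, $\vec a'$ of the two lattices satisfy $(A_n,\vec a_n)\equiv_m(A'_n,\vec a'_n)$ for all $n$, and $\vec a_n=\vec a'_n$ for almost all $n$. Let $c$ be a move on either side. For almost all $n$ we have $c_n\in B_n$ and $\vec a_n=\vec a'_n$, and there we copy $c_n$. In the other coordinates we use a winning strategy. The hypothesis then holds for $m-1$, and we conclude by induction.

(ii) Play coordinatewise. A move $b\in B$ is answered by $b$, so the answers are almost constant.

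(iii) Fix $m$ and finitely many parameters. After splitting off finitely many factors, the parameters are constant sequences. Now $[A_n;B]\times G$ is obtained by adding $G$ to the family of the $A_n$. Some bijection between the two index sets matches factors that are $\equiv_m$ over $B$. Apply (ii).
\end{proof}

The next lemma is the mechanism of Wehrung's Theorem, and the argument is that of \cite[Proposition~8.4]{W06}.

\begin{lemma}\label{L:Split}
Let $2\le q_j\le\omega$, with $q_j\to\infty$. Then
\[
[M_{1+q_j};M_\omega]\prec[M_{1+q_{2j}};M_\omega]\times[M_{1+q_{2j+1}};M_\omega].
\]
\end{lemma}

\begin{proof}
A formula with parameters in $M_\omega$ has the same truth value in $M_\omega$ as in almost all $M_{1+q_j}$. So the two lattices are Boolean products, over one and two copies of $\omega+1$, in which all formulas have clopen truth sets. In such products, the truth of a formula is expressed by a fixed formula of Boolean algebras applied to finitely many truth sets \cite[Lemma~7.4]{W06}. For parameters in the first lattice, the truth sets correspond under the natural embedding between the clopen algebras. That embedding is elementary, as both algebras are atomic with the same atoms \cite[Lemma~7.5]{W06}.
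\end{proof}

We can now construct the lattice $K$ of Theorem~A.

\begin{proposition}\label{P:Absorb}
There is a countably infinite coordinatizable lattice $K$ with the following property. If $R$ is a regular ring and $G$ is an elementary sublattice of $\bL(R)$ containing all $\gamma_pR$, then $K$ embeds elementarily into $K\times G$.
\end{proposition}

\begin{proof}
Let $\ell$ be zero or a prime. Choose nonzero countable regular algebras $R_{\ell,j}$ over the prime field of characteristic $\ell$ so that, for each $m$ and each nonzero regular algebra $S$ over that field, $\bL(S)\equiv_m\bL(R_{\ell,j})$ for infinitely many $j$. This is possible by the L\"owenheim--Skolem Theorem, since $\bL(S)$ is interpretable in $S$. Put
\[
C_\ell=[\bL(R_{\ell,j});\two],\qquad K=[C_p\times C_0;\two],
\]
the second family being indexed by the primes. By two applications of Lemma~\ref{L:Sum}, $K$ is coordinatizable.

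Let $G$ and $R$ be given. Put $g_p=\gamma_pR$ and $g^n=\neg\bigvee_{p<n}g_p$. Let $a\in K$ have components $a_p=(b_p,b'_p)$. For any $n$ such that $a_p=a(\infty)$ for all $p\ge n$, put
\[
h(a)=\bigl(a(\infty)\wedge g^n\bigr)\vee\bigvee_{p<n}\bigl(b_p(\infty)\wedge g_p\bigr)\in G.
\]
This does not depend on $n$. We prove that $a\mapsto(a,h(a))$ is elementary.

Fix $m$ and finitely many parameters. A nonprincipal ultraproduct of the rings $(1-\sum_{p<n}\gamma_p)R$ is a regular $\QQ$-algebra $S$, and $G\res g^n\equiv_m\bL(S)$ for infinitely many $n$. Choose such an $n$ from which on all parameters are constant. Write $K=\prod_{p<n}(C_p\times C_0)\times K'$. Then
\[
K\times G\cong\prod_{p<n}\bigl(C_p\times(G\res g_p)\times C_0\bigr)\times\bigl(K'\times(G\res g^n)\bigr).
\]
As $G\res g_p\equiv\bL(\gamma_pR)$, the embeddings $C_p\to C_p\times(G\res g_p)$ are elementary by Lemma~\ref{L:Games}(iii), or trivially if $g_p=0$. For the same reason,
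\[
C_0\equiv C_0\times\bL(S)\equiv_mC_0\times(G\res g^n).
\]
Since $C_0$ is a direct factor of $K'$, it follows that $K'\equiv_mK'\times(G\res g^n)$. In these last factors, each parameter and its image are both $0$ or both $1$. Hence formulas of rank $m$ in the parameters are preserved.
\end{proof}

\section{An alternating elementary chain}\label{S:Chain}

\begin{proof}[Proof of Theorem~B]
Put $q_j=2^{2j+3}$ and $G=[M_{1+q_j};M_5]$. The limit point of $G$ has order $4$, and no $q_j$ is a power of $4$. So $G$ fails (C1) and is not coordinatizable.

Let $G_m$ be obtained by replacing the factor $M_{1+q_j}$ by $M_\omega$ for all $j\ge m$. Each replaced factor has at least $m+5$ atoms, so $(G_m,M_5)\equiv_m(G,M_5)$ by Lemma~\ref{L:Games}(ii). Let the sequence $(A_n)$ list each $G_m$ infinitely often, and put $L_0=[A_n;M_3]$.

In $L_0$, all finite orders are powers of $2$. The non-isolated points are one point of order $2$, and points of order $4$ that are isolated in $\Xf$. So (C1) holds, and (C2) holds with $c_2=1$ and $c_p=0$ for odd $p$. By Theorem~\ref{T:Crit}, $L_0$ is coordinatizable, and so are its direct factors $G_m$. By Lemma~\ref{L:Games}(iii), $L_0$ embeds elementarily into $L_0\times G$.

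A nonprincipal ultraproduct of the $G_m$ is coordinatizable and elementarily equivalent to $G$. So $G$ embeds elementarily into one of its ultrapowers, say $\bL(R)$. Passing to a suitable countable elementary subring of $R$, we get a countable coordinatizable lattice $H$ with $G\prec H$. Put
\[
L_{2n}=L_0\times H^n,\qquad L_{2n+1}=L_0\times G\times H^n.
\]
The embeddings $L_0\to L_0\times G$ and $G\to H$ make this sequence an elementary chain. Its terms belong to $\cM$ and have a spanning $M_3$. The even terms are coordinatizable. The odd terms are not, because $G$ is a quotient of each of them.
\end{proof}

\section{Countable coordinatizability is $\bPi^0_6$-hard}\label{S:Hard}

We need the topological version of a normal form due to G.~Kreisel, J.~Shoenfield, and H.~Wang \cite{KSW}. The quantifier $\forall^\infty$ means ``for almost all''.

\begin{lemma}\label{L:Normal}
For each $\bPi^0_6$ set $\cP\subseteq2^\omega$, there are open sets $\Omega_{i,n,j}$ such that
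\[
\xi\in\cP\iff\forall i\ \forall^\infty n\ \forall^\infty j\quad\xi\in\Omega_{i,n,j}.
\]
\end{lemma}

\begin{proof}
Let $m\ge1$. Write a $\bPi^0_{m+2}$ set as a decreasing intersection of $\bSi^0_{m+1}$ sets $S_a$, and each $S_a$ as a countable disjoint union of $\bPi^0_m$ sets $S_{a,b}$. A point lies in the intersection iff it lies in infinitely many $S_{a,b}$. So each $\bSi^0_{m+2}$ set is the lower limit of a sequence of $\bSi^0_m$ sets. Write $\cP$ as an intersection of $\bSi^0_5$ sets, and apply this for $m=3$ and then for $m=1$.
\end{proof}

Put $f=t^5-t-1$. This polynomial is irreducible modulo $5$, so $k=\QQ[t]/(f)$ is a field. Modulo $2$, it is the product of the irreducible polynomials $t^2+t+1$ and $t^3+t^2+1$. So its Galois group contains a permutation of cycle type $(2,3)$. By the Chebotarev Density Theorem \cite{FJ}, $f$ has irreducible factors of degrees $2$ and $3$ modulo infinitely many primes. Choose distinct such primes $p_{i,n}$, for $i,n<\omega$.

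Identify $M_\omega$ with $\Sub(k^2)$, and embed it into $P=\Sub(k^4)$ by $U\mapsto U\times U$. Put $P^*=[P;M_\omega]$, the sequence of factors being constant.

\begin{lemma}\label{L:Pstar}
The lattice $P^*$ is coordinatized by a $\QQ$-algebra with a homomorphism onto $\Mat_2(k)$ that induces $a\mapsto a(\infty)$. For every ring coordinatizing $P^*$, the quotient corresponding to $a\mapsto a(\infty)$ is isomorphic to $\Mat_2(k)$.
\end{lemma}

\begin{proof}
For the first statement, take the sequences in $\Mat_4(k)$ that are almost everywhere equal to one matrix $\operatorname{diag}(s,s)$, with $s\in\Mat_2(k)$. This ring is the direct limit of the rings $\Mat_4(k)^n\times\Mat_2(k)$.

As $P$ is simple of length four, $I(P^*)$ contains all sequences of finite support. So it meets every nonzero ideal nontrivially. By Proposition~\ref{P:Canon}, if $R$ coordinatizes $P^*$, then $R^\circ\cong E(P^*)$, compatibly with the coordinatizations. The quotient of $R$ in question is a $2\times2$ matrix ring. It is generated by its idempotents, and these lift to $R$. So it is also the corresponding quotient of $R^\circ$, and it does not depend on $R$.
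\end{proof}

Fix $\cP$ and $\Omega_{i,n,j}$ as in Lemma~\ref{L:Normal}, and let $\xi\in2^\omega$. For $i,n<\omega$ and $p=p_{i,n}$, put
\[
q_{2j}=\begin{cases}\omega,&\text{if }\xi\in\Omega_{i,n,j},\\ p^{2^{j+1}},&\text{otherwise},\end{cases}
\qquad q_{2j+1}=p^{3^{j+1}}.
\]
Call $(i,n)$ \emph{good}, if $q_{2j}=\omega$ for almost all $j$. Define
\[
W_{i,n}=[M_{1+q_j};M_\omega],\qquad
W'_{i,n}=[M_{1+q_{2j}};M_\omega]\times[M_{1+q_{2j+1}};M_\omega].
\]
Both lattices contain $M_{1+p}$, as constant sequences. Using $B_n=M_{1+p_{i,n}}$, embedded diagonally, we put
\[
G_i=[P\times W_{i,n};M_\omega],\qquad G'_i=[P\times W'_{i,n};M_\omega].
\]

\begin{lemma}\label{L:Gi}
The lattice $G_i$ is coordinatizable iff $(i,n)$ is good for almost all $n$. The lattice $G'_i$ is always coordinatizable. In both cases the ring can be chosen so that $\gamma_p$ corresponds to the unit of the direct factor $W_{i,n}$, respectively $W'_{i,n}$, if $p=p_{i,n}$, and $\gamma_p=0$ for all other primes.
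\end{lemma}

\begin{proof}
The lattice $G_i$ is the fiber product of $P^*$ and $W=[W_{i,n};M_\omega]$ over $M_\omega$. The points of $W$ are isolated points $x_{n,j}$, their limits $w_n=\lim_jx_{n,j}$, and a point $y$ at infinity.

Suppose that $G_i$ is coordinatizable. Its quotients $P^*$ and $W$ inherit coordinatizations, and $D_y\cong k$ by Lemma~\ref{L:Pstar}. By \eqref{Eq:Open}, $f$ has a root in $D_{w_n}$ for almost all $n$. Fix such an $n$ and put $p=p_{i,n}$. The stalks at the points $x_{n,2j+1}$ have characteristic $p$, hence so does $D_{w_n}$. A root of $f$ therefore generates $\FF_{p^2}$ or $\FF_{p^3}$, and this field embeds into the stalks at almost all $x_{n,j}$. It cannot be $\FF_{p^2}$, because the fields $\FF_{q_{2j+1}}$ have odd degree. So it is $\FF_{p^3}$, which embeds into no finite field whose degree is a power of $2$. Hence $(i,n)$ is good.

Conversely, suppose that $(i,n)$ is good for almost all $n$. We apply Proposition~\ref{P:Ext} to the limit map $W\to\bL(\Mat_2(k))$, with one field in each class. Writing $p=p_{i,n}$, we assign
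\begin{itemize}
\item $k$ to $y$;
\item $\FF_{q_j}$ to $x_{n,j}$ if $q_j$ is finite, and $\FF_{p^6}(t)$ otherwise;
\item $\FF_{p^3}(t)$ to $w_n$ if $(i,n)$ is good, and $\FF_p(t)$ otherwise.
\end{itemize}
By specializing $t$, a system solvable in $\FF_r(t)$ is solvable in every sufficiently large field containing $\FF_r$. This proves openness at $w_n$. By reduction, a system solvable in $k$ is solvable in every field of sufficiently large characteristic that contains a root of $f$. If $(i,n)$ is good, then all fields assigned to the points of $W_{i,n}$ contain such a root. This proves openness at $y$.

We obtain a ring that coordinatizes $W$ and maps onto $\Mat_2(k)$, inducing the limit map. Its stalks have the characteristics of the assigned fields. Its fiber product with the $\QQ$-algebra of Lemma~\ref{L:Pstar} coordinatizes $G_i$, by Lemma~\ref{L:Fiber}, and has the required idempotents $\gamma_p$.

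For $G'_i$, the point $w_n$ is replaced by two points, the limits of the $x_{n,2j}$ and of the $x_{n,2j+1}$. Assign $\FF_{p^2}(t)$ to the first and $\FF_{p^3}(t)$ to the second. The same argument then works without any assumption.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The upper bound is Theorem~\ref{T:Upper}. Let $K$ be the lattice of Proposition~\ref{P:Absorb}. With the notation above, put
\[
G(\xi)=[G_i;\two],\qquad G'(\xi)=[G'_i;\two],\qquad K_\xi=K\times G(\xi).
\]
If $K_\xi$ is coordinatizable, then so are its quotients $G_i$, hence $\xi\in\cP$ by Lemma~\ref{L:Gi}. Conversely, let $\xi\in\cP$. Each prime is invertible in all but at most one of the rings given by Lemma~\ref{L:Gi}. So $G(\xi)$ is coordinatizable by Lemma~\ref{L:Sum}, and so is $K_\xi$.

In the same way, for every $\xi$, we have $G'(\xi)\cong\bL(R)$ for a regular ring $R$ such that all $\gamma_pR$ lie in $G(\xi)$. Lemma~\ref{L:Split} and two applications of Lemma~\ref{L:Games}(i) give $G(\xi)\prec G'(\xi)$. By Proposition~\ref{P:Absorb}, $K$ embeds elementarily into $K_\xi$.

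It remains to code $K_\xi$ continuously. Let $K_*$ be the countable lattice obtained by the same construction with all $q_{2j}=\omega$. It contains each $K_\xi$ as a sublattice. For $a\in K_*$, there are only finitely many triples $(i,n,j)$ such that the coordinate of $a$ of index $(i,n,2j)$ lies outside $M_{1+q}$, where $q=p_{i,n}^{2^{j+1}}$. We have $a\in K_\xi$ iff $\xi\in\Omega_{i,n,j}$ for all these triples. So $\{\xi\mid a\in K_\xi\}$ is open.

Enumerate all pairs $(a,s)\in K_*\times\omega$. At the pair $(a,s)$, list $a$ if it has not been listed yet and the first $s$ digits of $\xi$ force $a\in K_\xi$. As $K_\xi$ is infinite, this gives a bijection from $\omega$ onto $K_\xi$. Each of its values depends on finitely many digits of $\xi$. So the code transported along it depends continuously on $\xi$.
\end{proof}

\section{Open problems}

The lattices of Section~\ref{S:Hard} are not $2$-distributive. For lattices in $\cM$, condition (C4) is vacuous, so the proof of Theorem~\ref{T:Upper} gives the bound $\bPi^0_4$.

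\begin{problem}
Is the set of codes of coordinatizable members of $\cM$ complete for $\bPi^0_4$?
\end{problem}

We have assumed throughout that lattices and rings have a unit.

\begin{problem}
Do Theorems~\ref{T:Crit} and~\ref{T:Upper} extend to countable sectionally complemented modular lattices and regular rings without unit?
\end{problem}

\end{document}
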